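\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}

\title{A short proof of the characterization of the reachable set\\ for scalar conservation laws with discontinuous flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adimurthi and Ghoshal characterized the states that a scalar conservation law can reach when its flux switches from one strictly convex function to another at $x=0$. We give a short proof under the same hypotheses on the fluxes. The least action between two points satisfies a Monge inequality, and this yields the initial control by a single formula. The constraint due to reflected characteristics comes from comparing the costs of two curves. The argument also gives exact controllability, and it covers solutions whose characteristics cross the interface in either direction.
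\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the states that can be reached at a time $T>0$ by solutions of
\begin{equation}\label{eq:cl}
u_t+F(x,u)_x=0,\qquad u(\cdot,0)=u_0\in L^\infty(\R),\qquad
F(x,u)=\begin{cases} f(u),&x>0,\\ g(u),&x<0.\end{cases}
\end{equation}
The fluxes $f,g$ are $C^1$, strictly convex and superlinear, with minimum points $\theta_f,\theta_g$. The solution is the entropy solution given by the variational formula of Adimurthi and Veerappa Gowda \cite{Kyoto}, recalled in section \ref{sec:pre}.

Adimurthi and Ghoshal \cite[Theorem 1.1]{AG} described the reachable states in terms of the feet of the characteristics, that is, their positions at $t=0$. Our purpose is to give a short proof of that theorem. Three features separate the problem from the case $f=g$:
\begin{itemize}
\item[(1)] Characteristics bend when they cross the interface $\{x=0\}$.
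\item[(2)] They can also be reflected, after resting on the interface for some time.
\item[(3)] The total variation can blow up \cite{ADGG}, which complicates approximation arguments.
\end{itemize}

For a single convex flux, reachable sets were determined in \cite{AM,AGG}. Approaches through the Hamilton--Jacobi equation are developed in \cite{CP,EZ}, and in \cite{CPS} for fluxes depending smoothly on $x$. For \eqref{eq:cl}, the proof in \cite{AG} obtains necessity by comparing shock curves. For sufficiency it builds solutions in three regions and glues them together. This involves a list of wave patterns, a discretization of the target, a $BV$ estimate and an approximation of the fluxes. Ancona and Chiri \cite{AC} and Ancona and Talamini \cite{AT} use generalized characteristics to describe attainable profiles by Ole\u{\i}nik-type inequalities, for general $(A,B)$ interface conditions. The description in \cite{AT} is complete for $C^2$ uniformly convex fluxes and includes profiles missed in \cite{AG,AC}. The interface condition considered here is a critical one in their terminology, and they reach it by perturbation from non-critical ones.

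We work only with the least action $S(z,x)$ needed to go from $(z,0)$ to $(x,T)$. Exchanging the tails of two intersecting curves shows that $-\partial_zS(z,x)$ is non-decreasing in $x$. Consequently, if $X$ is the generalized inverse of the prescribed map of feet, then
\begin{equation}\label{eq:control}
u_0(z)=-(\partial_zS)(z,X(z))
\end{equation}
is the required control. This one formula serves in all three regions, so nothing has to be approximated or glued.

The ingredients are classical. The shape of optimal curves goes back to \cite{Kyoto}, and the least action on a junction was computed by Imbert, Monneau and Zidani \cite{IMZ} for $C^2$ uniformly convex Lagrangians. The exchange of tails is the crossing argument of Monge and of Aubry--Mather theory, see \cite[Chapter 8]{Vil}. That a Monge inequality makes minimizers monotone is a principle of Topkis \cite{Top}. The converse, proved by integrating the marginal cost as in \eqref{eq:control}, is standard in mechanism design \cite{Roc} and is closely related to monotone transport on the line \cite[Chapter 2]{San}. Our contribution is to apply these ideas to \eqref{eq:cl}, where the case of equality in the Monge inequality turns out to involve only reflected curves. Everything we use from them is proved below. The optimal control problem and the general $(A,B)$ conditions, also discussed in \cite{AG}, are not treated here.

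The next two subsections state the results. Section \ref{sec:pre} contains the definitions, section \ref{sec:tech} studies $S$, and section \ref{sec:back} constructs the control and proves the theorems.

As in \cite{AG} we take $f(\theta_f)\le g(\theta_g)$; the substitution $u(x,t)\mapsto-u(-x,t)$ gives the other case. Subtracting a constant from both fluxes changes neither $u$ nor its characteristics, so we assume from now on that
\[
f(\theta_f)\le g(\theta_g)=0 .
\]

\subsection{Reachable set}

Let $a\le\theta_f\le b$ be the zeros of $f$, and put
\[
\lambda=f'(b),\qquad \mu=-f'(a).
\]
These two speeds are both positive or both zero. Let $f^*$ be the convex dual of $f$. For $0\le x\le\lambda T$, let $\xi(x)$ be the unique root in $[0,\mu T]$ of
\begin{equation}\label{eq:xi}
Tf^*\Big(\frac{x-\xi}{T}\Big)=bx-a\xi ,
\end{equation}
and put $\xi(x)=0$ for $x>\lambda T$. Lemma \ref{lem:xi} shows that $\xi$ is well defined. Remark \ref{rem:xi} shows that $\xi(R_1)$ is the number $\xi_0$ which \cite{AG} defines through a shock curve. The following is therefore the reachable set of \cite{AG}.

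\begin{definition}
The set $\RR(T)$ consists of the quadruples $(T,R_1,R_2,y)$, with $0\le R_2\le R_1$ and $y$ a real function on $D=(-\infty,R_2)\cup(R_1,\infty)$, such that:
\begin{itemize}
\item[(1)] $y$ is non-decreasing, $y(x)-x$ is bounded, $y\le0$ on $(-\infty,R_2)$ and $y\ge0$ on $(R_1,\infty)$;
\item[(2)] if $R_1\le\lambda T$, then $\xi(R_1)\le y(R_1+)$;
\item[(3)] if $R_2<R_1$, then $R_1\le\lambda T$.
\end{itemize}
We call a quadruple \emph{normalized} if $y$ is left-continuous and $y<0$ on $(0,R_2)$.
\end{definition}

A solution determines numbers $L_1(T)\le0\le R_2(T)\le R_1(T)$ and a function $y(\cdot,T)$, see definition \ref{def:R}. Informally, the characteristics arriving in $(L_1(T),R_1(T))$ have met the interface, those arriving in $(R_2(T),R_1(T))$ were reflected, and $y(x,T)$ is the foot of the one arriving at $x$.

\begin{theorem}\label{thm:main}
Let $T>0$.
\begin{itemize}
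\item[(a)] If $u_0\in L^\infty(\R)$ and $L_1(T)=0$, then $(T,R_1(T),R_2(T),y(\cdot,T))$ belongs to $\RR(T)$ and is normalized.
\item[(b)] For every $(T,R_1,R_2,y)\in\RR(T)$ there is $u_0\in L^\infty(\R)$ such that $L_1(T)=0$, $y(x,T)=y(x-)$ for all $x\in D$, and a reflected characteristic arrives at each point of $(R_2,R_1)$. If $y<0$ on $(0,R_2)$, then also $R_1(T)=R_1$ and $R_2(T)=R_2$.
\item[(c)] Let $\widehat\RR(T)\supset\RR(T)$ be obtained by requiring $y\le0$ only on $(0,R_2)$ in \textup{(1)}, and adding $y(R_2-)\le\xi(R_1)$ to the conclusion of \textup{(3)}. Then \textup{(a)} and \textup{(b)} hold for $\widehat\RR(T)$ with the condition $L_1(T)=0$ deleted.
\end{itemize}
In particular, a normalized quadruple belongs to $\RR(T)$ if and only if it equals $(T,R_1(T),R_2(T),y(\cdot,T))$ for a solution of \eqref{eq:cl} with $L_1(T)=0$.
\end{theorem}

\begin{remark}
Parts (a) and (b) are \cite[Theorem 1.1]{AG}, with two points made explicit.

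First, for negative $x$ that paper defines $y(x,T)$ only when $x<L_1(T)$. Its identity $y=y(\cdot,T)$ thus presupposes $L_1(T)=0$. Part (c) shows that solutions with $L_1(T)<0$ do exist, and describes them as well.

Second, the normalization is not stated in \cite{AG}, but by (a) the equivalence requires it. For example, take $R_1=R_2>\lambda T$, with $y(x)=\min\{x,0\}$ for $x<R_1$ and $y(x)=x$ for $x>R_1$. This quadruple lies in $\RR(T)$, but a solution with these feet has $R_1(T)=\lambda T$ by \eqref{eq:R} below. By (b), the function $y$ of a non-normalized element is still attained off its jumps; only the labels $R_1,R_2$ may change.
\end{remark}

\subsection{Exact controllability}

The same method gives \cite[Theorem 1.2]{AG}, in which the control acts on a bounded interval.

\begin{theorem}\label{thm:exact}
Let $(T,R_1,R_2,y)\in\RR(T)$ be normalized. Let $C_1<0\le R_1<C_2$, $B_1<y(C_1+)$ and $y(C_2-)<B_2$. Then every $u_{1,0}\in L^\infty(\R\setminus(B_1,B_2))$ has an extension $u_0\in L^\infty(\R)$ whose solution satisfies
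\[
R_1(T)=R_1,\qquad R_2(T)=R_2,\qquad y(\cdot,T)=y\ \text{ on }(C_1,R_2)\cup(R_1,C_2).
\]
\end{theorem}

\section{Preliminaries}\label{sec:pre}

The dual $f^*(p)=\sup_w\{pw-f(w)\}$ is $C^1$, strictly convex and superlinear, with $(f^*)'=(f')^{-1}$. The same holds for $g^*$, and
\begin{equation}\label{eq:dual}
g^*(0)=0\le f^*(0),\qquad f^*(\lambda)=b\lambda,\qquad f^*(-\mu)=-a\mu .
\end{equation}
The \emph{energy} of a segment of slope $p=dx/dt$ is $E_f(p)=f((f')^{-1}(p))$ in $\{x>0\}$, and $E_g(p)=g((g')^{-1}(p))$ in $\{x<0\}$. On each half-line, $E_f$ and $E_g$ increase strictly to infinity with $|p|$. The zeros of $E_f$ are $-\mu$ and $\lambda$, and $E_g(0)=0$. For a fixed displacement $\ell$,
\begin{equation}\label{eq:energy}
\frac{d}{ds}\big[sf^*(\ell/s)\big]=-E_f(\ell/s),\qquad \frac{d}{ds}\big[sg^*(\ell/s)\big]=-E_g(\ell/s).
\end{equation}

The following notions are those of \cite{Kyoto} and \cite[Section 2]{AG}.

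\begin{definition}[Control curves]
A \emph{curve} is a continuous map $\gamma:[0,t]\to\R$ with finitely many affine pieces. It is a \emph{control curve} if it has at most three pieces, none of which changes sign, and if, when there are three, the middle one lies on the interface and the other two lie on the same side of it. A control curve is
\begin{itemize}
\item \emph{direct} if it is a single segment, not identically zero;
\item \emph{crossing} if $\gamma(0)\gamma(t)<0$;
\item \emph{reflected} if it does not change sign and rests on the interface for a positive time. The piece before or after the rest may be absent.
\end{itemize}
\end{definition}

\begin{definition}[Value function]
The \emph{action} of a curve is
\[
A(\gamma)=\int_{\{\gamma>0\}}f^*(\dot\gamma)\,ds+\int_{\{\gamma\le0\}}g^*(\dot\gamma)\,ds .
\]
Resting on the interface thus costs $g^*(0)=\min\{f^*(0),g^*(0)\}$ per unit time. Let $v_0$ be a primitive of $u_0$. The \emph{value function} $v(x,t)$ is the infimum of $v_0(\gamma(0))+A(\gamma)$ over the control curves with $\gamma(t)=x$. The control curves attaining it are the \emph{characteristics} at $(x,t)$. They form the set $ch(x,t)$.
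\end{definition}

Following \cite{Kyoto,AG}, the solution of \eqref{eq:cl} is $u=\partial_xv$. No property of $u$ is used below, since the quantities in the theorems are defined from $ch(x,T)$.

\begin{definition}\label{def:R}
Put $y(x,T)=\inf\{\gamma(0):\gamma\in ch(x,T)\}$ for $x\in\R$, and
\begin{align*}
L_1(T)&=\sup\{x<0:\text{every }\gamma\in ch(x,T)\text{ is direct}\},\\
R_1(T)&=\inf\{x>0:\text{every }\gamma\in ch(x,T)\text{ is direct}\},\\
R_2(T)&=\inf\{x\in(0,R_1(T)]:\text{some }\gamma\in ch(x,T)\text{ is reflected}\},
\end{align*}
with $R_2(T)=R_1(T)$ if the last set is empty.
\end{definition}

On $(0,R_2(T))$, the foot is defined in \cite{AG} in two stages. Remark \ref{rem:foot} checks that this gives the same function off its jumps.

\section{Some technical lemmas}\label{sec:tech}

Let $S(z,x)$ be the infimum of $A(\gamma)$ over \emph{all} curves on $[0,T]$ with $\gamma(0)=z$ and $\gamma(T)=x$. A curve attaining it is called \emph{optimal}. We allow all curves so that they can be cut and joined freely.

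\subsection{Optimal curves}

Put
\[
\Phi(z,x)=Tf^*\Big(\frac{x-z}{T}\Big)-bx+az,\qquad Q=[0,\mu T]\times[0,\lambda T].
\]

\begin{lemma}\label{lem:xi}
The function $\xi$ is well defined and continuous on $[0,\infty)$. On $[0,\lambda T]$ it decreases strictly from $\mu T$ to $0$. On $Q$, $\Phi(z,x)$ has the sign of $\xi(x)-z$.
\end{lemma}

\begin{proof}
By \eqref{eq:dual}, $\Phi$ vanishes at the corners $(\mu T,0)$ and $(0,\lambda T)$. At every other point of $Q$, the number $w=(f')^{-1}((x-z)/T)$ lies in $(a,b)$, so $\Phi_z=a-w<0$ and $\Phi_x=w-b<0$. Hence $\Phi(0,x)\ge0\ge\Phi(\mu T,x)$, and $\Phi(\cdot,x)$ has exactly one zero $\xi(x)$ in $[0,\mu T]$. This zero decreases strictly with $x$, and it is continuous because its graph is compact.
\end{proof}

\begin{remark}\label{rem:xi}
In \cite[Lemma 3.8]{AG}, $\xi_0=\mu T$ if $R_1=0$ and $\xi_0=0$ if $R_1=\lambda T$. In between, $\xi_0=\mu\tau_0$ is specified by a Lipschitz shock $s:[\tau_0,T]\to\R$ with
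\[
s(\tau_0)=0,\qquad s(T)=R_1,\qquad (w-b)s'=f(w)-f(b),\quad\text{where } w=(f')^{-1}\Big(\frac{s-\xi_0}{t}\Big).
\]
The function $tf^*((s(t)-\xi_0)/t)-bs(t)+a\xi_0$ has derivative $(w-b)s'-f(w)=0$, and it tends to $0$ as $t\downarrow\tau_0$. At $t=T$ this gives $\Phi(\xi_0,R_1)=0$, so $\xi_0=\xi(R_1)$.
\end{remark}

\begin{lemma}\label{lem:opt}
Optimal curves exist for all $z,x$. Each is a control curve of one of three kinds:
\begin{itemize}
\item[(i)] direct, with $zx\ge0$;
\item[(ii)] crossing, with two segments of equal positive energy; it is then the only optimal curve from $z$ to $x$;
\item[(iii)] reflected, with $z,x\ge0$, reaching the interface with slope $-\mu$ if $z>0$ and leaving it with slope $\lambda$ if $x>0$.
\end{itemize}
Moreover, let $x>0$ and $z\ge0$. If some optimal curve is reflected, then $x<\lambda T$ and $z\le\xi(x)$. If $z<\xi(x)$, then every optimal curve is reflected.
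\end{lemma}

\begin{proof}
Take a curve from $z$ to $x$, and replace it by its chord on each maximal interval where it is positive. The new curve is non-positive exactly on an interval $[t_1,t_2]$, possibly empty. Replace it by its chord there too. By Jensen's inequality and $g^*(0)\le f^*(0)$, each replacement that changes the curve strictly lowers the action. The result is one of the following:
\begin{itemize}
\item a single segment, with $zx\ge0$;
\item two segments meeting on the interface at a time $\tau\in(0,T)$, with $zx<0$;
\item a curve with $z,x\ge0$ that vanishes on $[t_1,t_2]$ and is affine before and after. Here $t_1=0$ if $z=0$, and $t_2=T$ if $x=0$.
\end{itemize}
The action is continuous in the free times $\tau,t_1,t_2$. By superlinearity, it tends to infinity when the duration of a nonzero displacement tends to zero. So optimal curves exist and have one of these forms.

In the second form, by \eqref{eq:energy}, the derivative of the action in $\tau$ is the energy of the second segment minus that of the first. It increases strictly with $\tau$, and $E_g>0$ away from $0$. This gives (ii). In the third form, if $t_1=t_2$ the action is $\int_0^Tf^*(\dot\gamma)$, and Jensen's inequality forces an optimal curve to be direct. If $t_1<t_2$, varying the free times shows that the outer segments have energy zero. This gives (iii).

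Now let $x>0$ and $z\ge0$. The curve described in (iii) exists exactly when
\begin{equation}\label{eq:tri}
\lambda>0\quad\text{and}\quad z/\mu+x/\lambda<T .
\end{equation}
By \eqref{eq:dual} its action is $bx-az$, so the action of the direct curve exceeds it by $\Phi(z,x)$. If it is optimal, then $x<\lambda T$, $(z,x)\in Q$ and $\Phi(z,x)\ge0$, whence $z\le\xi(x)$.

Conversely, if $z<\xi(x)$, then $\lambda>0$, $(z,x)\in Q$ and $\Phi(z,x)>0$. The convex function $\Phi$ vanishes at both ends of the diagonal $z/\mu+x/\lambda=T$ of $Q$. It is therefore non-positive on that diagonal, and by monotonicity also above it. Thus \eqref{eq:tri} holds and the direct curve is not optimal.
\end{proof}

\begin{lemma}\label{lem:lip}
The function $S$ is Lipschitz on every strip $|x-z|\le M$. For each $K>0$ there is $C_K$ such that $S(z,x)\ge K|x-z|-C_K$.
\end{lemma}

\begin{proof}
The slopes of optimal curves with $|x-z|\le M$ are bounded by a constant $V_M$. This is clear for kinds (i) and (iii). A curve of kind (ii) is monotone, so one of its slopes is at most $M/T$ in modulus, and the equality of energies bounds the other.

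Let $\gamma$ be such a curve and let $0<h=|z'-z|\le T$. Replace $\gamma$ on $[0,h]$ by the segment from $z'$ to $\gamma(h)$, whose slope is at most $V_M+1$ in modulus. This gives $S(z',x)\le S(z,x)+Ch$, with $C$ depending only on $M$, $T$ and the fluxes. The same argument applies at the other endpoint. Since $M$ is arbitrary, the first claim follows. The second holds because $f^*(p)-K|p|$ and $g^*(p)-K|p|$ are bounded below.
\end{proof}

\subsection{The Monge inequality}

\begin{lemma}\label{lem:monge}
If $z<z'$ and $x<x'$, then
\begin{equation}\label{eq:monge}
S(z,x)+S(z',x')\le S(z,x')+S(z',x).
\end{equation}
Equality is possible only if
\begin{equation}\label{eq:equal}
x\ge0\quad\text{and}\quad 0\le z<z'\le\xi(x').
\end{equation}
\end{lemma}

\begin{proof}
Take optimal curves $\gamma$ from $z$ to $x'$ and $\gamma'$ from $z'$ to $x$. They meet at some time $s\in(0,T)$. Exchanging their parts after time $s$ gives curves $\eta$ from $z$ to $x$ and $\eta'$ from $z'$ to $x'$, with the same total action. This proves \eqref{eq:monge}.

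Next, two distinct optimal curves with the same initial point and initial slope are both reflected. Indeed, by lemma \ref{lem:opt}, a reflected optimal curve either starts by resting on the interface or reaches it at a time in $(0,T)$ with energy zero. A direct or crossing optimal curve does neither, so the two curves are both reflected or both not. An optimal curve that is not reflected is determined by its initial point and slope: it goes straight, and if it meets the interface at a time in $(0,T)$, it continues with the unique slope of the same sign and energy.

If equality holds in \eqref{eq:monge}, then $\eta$ and $\eta'$ are optimal. They start like $\gamma$ and $\gamma'$ respectively but end elsewhere, so they are reflected. Lemma \ref{lem:opt} gives $z,x\ge0$ from $\eta$, and then $z'\le\xi(x')$ from $\eta'$.
\end{proof}

\subsection{Feet of characteristics}

Let $u_0\in L^\infty(\R)$, and let $Z(x)$ be the set of minimum points of $z\mapsto v_0(z)+S(z,x)$. By lemma \ref{lem:lip} with $K=\|u_0\|_\infty+1$, this set is nonempty and compact. Comparison with $z=x$ shows that
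\begin{equation}\label{eq:bound}
|x-z|\le C_K+S(x,x)\le C_K+Tf^*(0)\qquad\text{for }z\in Z(x).
\end{equation}
Since optimal curves are control curves, $ch(x,T)$ consists of the optimal curves from points of $Z(x)$ to $x$. In particular $y(x,T)=\min Z(x)$.

\begin{lemma}\label{lem:feet}
For every $u_0\in L^\infty(\R)$ the following hold.
\begin{itemize}
\item[(i)] If $x<x'$, $z'\in Z(x)$, $z\in Z(x')$ and $z<z'$, then $z\in Z(x)$ and \eqref{eq:equal} holds.
\item[(ii)] The function $y(\cdot,T)$ is non-decreasing and left-continuous.
\item[(iii)] We have $L_1(T)=\sup\{x<0:y(x,T)\le0\}$ and
\begin{equation}\label{eq:R}
R_1(T)=\inf\{x>0:y(x,T)\ge\xi(x)\},\qquad R_2(T)=\inf\{x>0:y(x,T)\ge0\}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) By minimality,
\[
v_0(z')+S(z',x)\le v_0(z)+S(z,x),\qquad v_0(z)+S(z,x')\le v_0(z')+S(z',x').
\]
Their sum is the reverse of \eqref{eq:monge}, so all three inequalities are equalities.

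(ii) If $x<x'$ and $y(x',T)<y(x,T)$, then (i) puts $y(x',T)$ in $Z(x)$, which is absurd. Since $v_0$ and $S$ are continuous, $y(x-,T)\in Z(x)$. It is at most $\min Z(x)$, so it equals $y(x,T)$.

(iii) Denote the three right-hand sides by $l,r_1,r_2$, so that $r_2\le r_1$. We read off the kinds of characteristics at $(x,T)$ from lemma \ref{lem:opt}.
\begin{itemize}
\item If $x<l$, pick $x'\in(x,l)$. By (i), $\max Z(x)\le y(x',T)\le0$, so all are direct.
\item If $l<x<0$, then $y(x,T)>0$, so all are crossing.
\item If $0<x<r_2$, pick $x'\in(x,r_2)$. By (i), $\max Z(x)\le y(x',T)<0$, so all are crossing.
\item If $r_2<x<r_1$, then $0\le y(x,T)<\xi(x)$, so one is reflected.
\item If $x>r_1$, then $y(x,T)\ge\xi(r_1)\ge0$, and $\xi(r_1)>\xi(x)$ if $x<\lambda T$. So all are direct.
\end{itemize}
The formulas now follow from definition \ref{def:R}.
\end{proof}

\begin{remark}\label{rem:foot}
For $0<x<R_2(T)$, the foot used in \cite{AG} is found by going back to the interface, at a time $t_+$, and then taking the least foot of $ch(0,t_+)$. Suppose $y(\cdot,T)$ is continuous at $x$. The third case above shows that $Z(x)$ is one point, so $ch(x,T)$ is one crossing curve $\gamma$. Any element of $ch(0,t_+)$, followed by the last segment of $\gamma$, has total cost at most $v(x,T)$ and so equals $\gamma$. Hence the two definitions agree at $x$.
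\end{remark}

\section{Backward construction}\label{sec:back}

\begin{lemma}\label{lem:back}
Let $Y:\R\to\R$ be non-decreasing, with $Y(x)-x$ bounded. Then there is $u_0\in L^\infty(\R)$ such that $Y(x)\in Z(x)$ for every $x$.
\end{lemma}

\begin{proof}
Define
\[
P(z,x)=\limsup_{n\to\infty}\,n\big(S(z,x)-S(z+\tfrac1n,x)\big).
\]
By lemma \ref{lem:lip}, $P$ is Borel and bounded on each strip $|x-z|\le M$, and for each $x$ it equals $-\partial_zS(z,x)$ for a.e.\ $z$. By \eqref{eq:monge}, it is non-decreasing in $x$ for each $z$. Put
\[
X(z)=\inf\{x:Y(x)\ge z\},\qquad u_0(z)=P(z,X(z)).
\]
Since $X$ is monotone and $X(z)-z$ is bounded, $u_0\in L^\infty(\R)$.

Fix $x$. The locally Lipschitz function $z\mapsto v_0(z)+S(z,x)$ has derivative
\[
P(z,X(z))-P(z,x)\qquad\text{for a.e.\ }z.
\]
If $z<Y(x)$, then $X(z)\le x$ and this is non-positive. If $z>Y(x)$, then $X(z)\ge x$ and it is non-negative. So $Y(x)$ is a minimum point.
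\end{proof}

\subsection{Proof of theorem \ref{thm:main}}

\begin{proof}
An element of $\widehat\RR(T)$ lies in $\RR(T)$ exactly when $y\le0$ on $(-\infty,0)$. By lemma \ref{lem:feet}, $L_1(T)=0$ exactly when $y(\cdot,T)\le0$ on $(-\infty,0)$. It therefore suffices to prove (c).

\medskip\noindent\textbf{Step 1: Necessity.}
Let $u_0\in L^\infty(\R)$, and write $y=y(\cdot,T)$ and $R_i=R_i(T)$. By \eqref{eq:bound} and lemma \ref{lem:feet}, $y$ is non-decreasing and left-continuous, $y(x)-x$ is bounded, and
\[
y<0\ \text{ on }(0,R_2),\qquad 0\le y<\xi\ \text{ on }(R_2,R_1),\qquad y\ge\xi\ge0\ \text{ on }(R_1,\infty).
\]
This gives (1) and the normalization. Letting $x\downarrow R_1$ gives (2). If $R_2<R_1$, then $\xi(x)>\max\{0,y(R_2-)\}$ on $(R_2,R_1)$. Hence $R_1\le\lambda T$ and $y(R_2-)\le\xi(R_1)$, which is (3).

\medskip\noindent\textbf{Step 2: Sufficiency.}
Let $(T,R_1,R_2,y)\in\widehat\RR(T)$ and define
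\[
Y(x)=\begin{cases}\xi(R_1),&R_2<x\le R_1,\\ y(x-),&\text{otherwise}.\end{cases}
\]
By (1)--(3), $Y$ is non-decreasing and left-continuous, $Y(x)-x$ is bounded, and $Y\ge\xi(R_1)$ on $(R_1,\infty)$. Take $u_0$ from lemma \ref{lem:back}. Then $y(x,T)\le Y(x)$ for all $x$.

Suppose $y(x,T)<Y(x)$ at some $x$. For all $\tilde x<x$ close to $x$ we have $y(x,T)<Y(\tilde x)$ and $Y(\tilde x)\in Z(\tilde x)$. Lemma \ref{lem:feet}(i), applied to $\tilde x<x$, gives $\tilde x\ge0$ and $0\le y(x,T)<Y(\tilde x)\le\xi(x)$. Letting $\tilde x\uparrow x$, we get
\[
x>0,\qquad 0\le y(x,T)<Y(x)\le\xi(x).
\]
This is impossible for $x\le R_2$, because $Y\le0$ on $(0,R_2]$. It is impossible for $x>R_1$, because $\xi(x)>0$ then implies $\xi(x)<\xi(R_1)\le Y(x)$. Consequently
\[
y(x,T)=y(x-)\ \text{ for }x\notin(R_2,R_1],\qquad 0\le y(x,T)\le\xi(R_1)\ \text{ for }x\in(R_2,R_1].
\]
For $R_2<x<R_1$, condition (3) gives $\xi(R_1)<\xi(x)$. Thus $0\le y(x,T)<\xi(x)$, and a reflected characteristic arrives at $x$ by lemma \ref{lem:opt}. For $x>R_1$ we have $y(x,T)\ge\xi(R_1)\ge\xi(x)$. If also $y<0$ on $(0,R_2)$, then \eqref{eq:R} yields $R_1(T)=R_1$ and $R_2(T)=R_2$.
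\end{proof}

\subsection{Proof of theorem \ref{thm:exact}}

\begin{proof}
Let $v_0$, $v$ and $y(\cdot,T)$ belong to the solution given by theorem \ref{thm:main}(b). Put $I=[y(C_1+),y(C_2-)]\subset(B_1,B_2)$ and $\delta=\operatorname{dist}(I,\{B_1,B_2\})>0$. By monotonicity, $y(x,T)\in I$ for $C_1<x<C_2$.

For $N\ge0$, let $w_N$ be the Lipschitz function that equals $v_0+N\operatorname{dist}(\cdot,I)$ on $[B_1,B_2]$ and has derivative $u_{1,0}$ outside. Then $w_N\ge w_0+N\delta$ outside $[B_1,B_2]$. For $x\in(C_1,C_2)$ and $z\in\R$, the quantity $w_0(z)+S(z,x)$ is bounded below by lemma \ref{lem:lip}, while $v(x,T)\le v_0(x)+Tf^*(0)$ is bounded above. Hence, for large $N$,
\[
w_N(z)+S(z,x)>v(x,T)\qquad\text{for all }z\notin I,\ x\in(C_1,C_2).
\]
Since $w_N=v_0$ on $I$, the least minimum point of $w_N+S(\cdot,x)$ is still $y(x,T)$ for these $x$. As $R_1<C_2$, formula \eqref{eq:R} shows that $R_1(T)$ and $R_2(T)$ are unchanged as well. So $u_0=w_N'$ is the required extension.
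\end{proof}

\end{document}
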